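\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{definition}{Definition}[section]
\newtheorem{thm}[definition]{Theorem}
\newtheorem{lem}[definition]{Lemma}
\newtheorem{prop}[definition]{Proposition}
\numberwithin{equation}{section}
\newcommand{\fg}{\mathfrak g}\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}\newcommand{\fp}{\mathfrak p}
\newcommand{\cO}{\mathcal O}
\newcommand{\ba}{\mathbf a}\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}\newcommand{\bd}{\mathbf d}
\newcommand{\md}{\operatorname{mod}}\newcommand{\rk}{\operatorname{rk}}

\title{Double Flag Varieties and Fixed Points of Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every symmetric pair $(G,K)$ with $G$ simple, we classify the parabolic subgroups $P$ and $Q$ for which $K$ has finitely many orbits on $G/P\times K/Q$. We do the same for triple flag varieties of the exceptional groups. Both results come from a formula that computes the modality of any reductive subgroup on a flag variety from the fixed points of its tori.
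\end{abstract}

\section{Introduction}

Let $G$ be a connected reductive group and $K$ the identity component of the fixed group of an involution. Parabolic subgroups $P\subset G$ and $Q\subset K$ define a double flag variety $G/P\times K/Q$. It is of \emph{finite type} if it has finitely many $K$-orbits. We consider two questions.

\smallskip\noindent
(1) Which double flag varieties are of finite type?\\
(2) In the other cases, on how many parameters do the orbits depend?
\smallskip

When $G=K\times K$ one obtains triple flag varieties. Question (1) was answered for the general linear and symplectic groups by Magyar--Weyman--Zelevinsky \cite{MWZ1,MWZ2}, and for the full orthogonal groups by Matsuki \cite{Ma}. Type $F_4$ was studied by computer in \cite{BDEK}. For other symmetric pairs, He--Nishiyama--Ochiai--Oshima \cite{HNOO} settled the case where $P$ or $Q$ is a Borel subgroup. Homma \cite{Ho} treated all $P$ and $Q$ for $(GL_{p+q},GL_p\times GL_q)$ by means of quivers, and Fresse--Nishiyama \cite{FN2} recently extended this to all Levi subgroups of $GL_n$. Their survey \cite{FN1} gives sufficient conditions for the other classical pairs, and records the classification for those pairs and for the exceptional ones as open.

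In this paper we answer (2) for all symmetric pairs, and we answer (1) by explicit tables whenever $G$ is simple. The quiver method rests on Kac's theorem and the Tits form. Our substitute is the formula
\[
\md(K,X)=\max_S\,\bigl(\dim X^S-\dim Z_K(S)+\dim S\bigr)
\]
for the modality. Here $K$ is any connected reductive subgroup of $G$, $X$ is a flag variety of $G$, and $S$ runs over the tori of $K$. We do not parametrize the orbits.

The inequality $\ge$ is elementary, and Duckworth \cite{Du} used a dimension test of this kind to prove infiniteness. Our proof of $\le$ adapts two known ideas. Crawley-Boevey \cite{CB} detects indecomposable representations by deforming the moment map. The Hilbert--Mumford criterion shows that null cones in the zero fibre of a moment map are isotropic; see \cite[Proposition 5]{TZ} and compare \cite{Lo}. Our tables are written in terms of Richardson orbits. That finiteness depends only on these orbits is due to Aizenbud--Gourevitch \cite{AG}.

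The ground field is algebraically closed of characteristic zero.

In Section 2 we prove the formula (Theorem \ref{mod}). In Sections 3 and 4 we classify the double flag varieties of finite type for the classical pairs (Theorem \ref{cl}) and for the twelve exceptional pairs (Theorem \ref{ex}). In Section 5 we treat triple flag varieties of exceptional groups (Theorem \ref{tr}). The only other irreducible symmetric pairs give triple flag varieties of classical groups, for which we refer to \cite{MWZ1,MWZ2,Ma}.

\section{Flag Varieties and Tori}

Let $K$ be a connected reductive subgroup of $G$, let $T$ be a maximal torus of $K$, and put $X=G/P$. For $x\in X$, let $\fn_x$ be the nilradical of the Lie algebra of $G_x$. The union of the $\fn_x$ is the closure of the Richardson orbit $\cO_P$, and $\dim\cO_P=2\dim X$.

\begin{definition}
Let $X_j=\{x\in X:\dim Kx=j\}$. The {\bf modality} is $\md(K,X)=\max_j(\dim X_j-j)$. It vanishes exactly when the number of orbits is finite.
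\end{definition}

\begin{lem}\label{fix}
Let $S\subset G$ be a torus and $M=Z_G(S)$. The components of $X^S$ are flag varieties of $M$, and $\overline{\cO_P}\cap\fm$ is the union of the closures of their Richardson orbits.
\end{lem}
\begin{proof}
The variety $X^S$ is smooth with tangent spaces $(T_xX)^S=\fm x$. So its $M$-orbits are open, hence closed. The stabilizer of $x$ in $\fm$ has nilradical $\fn_x\cap\fm$. For $e\in\overline{\cO_P}\cap\fm$, the variety $\{x:e\in\fn_x\}$ is nonempty, projective and $S$-stable, so it meets $X^S$.
\end{proof}

Equip $\fg$ with the trace form $\langle\,,\rangle$ of a faithful representation. Choose a semisimple $h\in\fg$ whose centralizer is a Levi subgroup of $P$. Its orbit $\Omega=Gh$ is closed in $\fg$ and has dimension $2\dim X$. There is an equivariant map $\pi:\Omega\to X$ whose fibre over $x=gP$ is $gh+\fn_x$. The symplectic form of $\Omega$ satisfies
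\begin{equation}\label{kks}
\omega_y([u,y],w)=\langle u,w\rangle\qquad(u\in\fg,\ w\in T_y\Omega).
\end{equation}

\begin{prop}\label{key}
If $\Omega\cap\fk^\perp$ is nonempty, there is a torus $S\subset K$ with
\[
\dim(\Omega\cap\fk^\perp)\le\dim X+\dim X^S-\dim Z_K(S)+\dim S.
\]
\end{prop}
\begin{proof}
Let $C$ be a component of maximal dimension. It is closed and $K$-stable. Let $c\in C$. By the Hilbert--Mumford criterion \cite[Theorem 1.4]{Ke}, there is a one-parameter subgroup $\tau$ of $K$ such that $y=\lim_{t\to0}\tau(t)c$ exists and has a closed $K$-orbit. The group $K_y$ is reductive by Matsushima's criterion. Let $S$ be a maximal torus of $K_y$ containing the image of $\tau$. After moving $c$ in its orbit we have $S\subset T$, and then $S=T_y^\circ$.

Only finitely many tori have the form $T_y^\circ$. The one-parameter subgroups of $T$ define only finitely many decompositions $\fg=\fg_-\oplus\fg_0\oplus\fg_+$ by the signs of the weights, and the limit map is the projection $\rho:\fg_0\oplus\fg_+\to\fg_0$. Hence we can fix $\tau$, $S$ and a closed irreducible $D\subset C\cap(\fg_0\oplus\fg_+)$ with two properties:
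\begin{itemize}
\item $KD$ is dense in $C$;
\item for a dense set of $c\in D$, the group $K_{\rho(c)}$ is reductive with maximal torus $S$.
\end{itemize}
In particular $\rho(D)\subset C^S$. By generic smoothness we can choose $c$ in this dense set, smooth on $C$ and $D$, with $T_cC=[\fk,c]+T_cD$. Put $y=\rho(c)$, and let $r$ be the rank of $\omega$ on $T_cC$. Linear algebra gives
\[
r\ge2\dim C-2\dim X.
\]

By \eqref{kks}, $[\fk,c]$ is orthogonal to $T_cC$, so $r$ is also the rank of $\omega$ on $T_cD$. The maps $\tau(t):D\to\Omega$ extend to a morphism $\mathbb A^1\times D\to\Omega$, equal to $\rho$ at $t=0$. As $\omega$ is invariant, $\omega|_D=\rho^*\omega$. So $r$ is at most the rank of $\omega$ on $U\cap\fk^\perp$, where $U=(T_y\Omega)^S$.

The space $U$ is symplectic. As an $S$-module, $T_y\Omega$ is the sum of $T_{\pi(y)}X$ and its dual, so $\dim U\le2\dim X^S$. Put $I=[\fk^S,y]\subset U\cap\fk^\perp$. Since $K_y$ is reductive with maximal torus $S$, we have $\fk_y^S=\operatorname{Lie}S$, whence $\dim I=\dim Z_K(S)-\dim S$. By \eqref{kks}, $I$ is isotropic and $U\cap\fk^\perp$ lies in its symplectic orthogonal in $U$. Therefore
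\[
r\le\dim U-2\dim I\le2\bigl(\dim X^S-\dim Z_K(S)+\dim S\bigr).\qedhere
\]
\end{proof}

\begin{thm}\label{mod}
We have $\md(K,X)=\max_S\,(\dim X^S-\dim Z_K(S)+\dim S)$, where $S$ runs over the tori of $K$, including the trivial one. In particular, $K$ has finitely many orbits on $X$ if and only if $\dim X^S\le\dim Z_K(S)/S$ for all $S$.
\end{thm}
\begin{proof}
Write $L=Z_K(S)$. Let $Y$ be a component of $X^S$, and choose $y\in Y$ with $j=\dim Ky$ maximal. We have $\fk y\cap T_yY=(\fk y)^S=\fl y$. So the differential of $K\times Y\to X$ at $(1,y)$ has rank $j+\dim Y-\dim\fl y$. This gives $\dim X_j-j\ge\dim Y-\dim L/S$.

Conversely, let $Z\subset X_j$ be irreducible, locally closed and $K$-stable. We bound $\dim Z-j$.

First suppose that $K_z^\circ$ is unipotent for a dense set of $z\in Z$. Take such a point $z=gP$, and let $\fp_z=\operatorname{Lie}G_z$. The element $gh$ is orthogonal to $[\fp_z,\fp_z]$, which contains $\fk\cap\fp_z$. Hence $gh\in(\fk\cap\fp_z)^\perp=\fk^\perp+\fn_z$, and $\pi^{-1}(z)$ meets $\fk^\perp$. Every nonempty fibre of $\Omega\cap\fk^\perp\to X$ over $Z$ has dimension $\dim(\fn_z\cap\fk^\perp)=\dim X-j$. So
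\[
\dim(\Omega\cap\fk^\perp)\ge\dim X+\dim Z-j,
\]
and Proposition \ref{key} gives the bound.

In general, let $Z(S)$ be the set of $z\in Z$ such that $S$ is a maximal torus of $K_z$. It is nonempty for only finitely many $S\subset T$, and these sets meet every orbit in $Z$. Choose $S$ and a component $Z'$ of the closure of $Z(S)$ in $Z$ with $KZ'$ dense in $Z$. Then $Z'$ is $L$-stable and lies in a component $Y$ of $X^S$. For general $z\in Z'$ we have $T_zZ=\fk z+T_zZ'$ and $\fl z\subset\fk z\cap T_zZ'$. Hence
\[
\dim Z-j\le\dim Z'-\dim Lz.
\]
By Lemma \ref{fix}, $Y$ is a flag variety of $Z_G(S)/S$. The stabilizers in $L/S$ of the points of $Z(S)$ contain no nontrivial torus. So the first case applies to $L/S$ and an open subset of $Z'$. It gives a torus $S'\supset S$ with $\dim Z'-\dim Lz\le\dim Y^{S'}-\dim Z_K(S')/S'$.
\end{proof}

From now on $(G,K)$ is symmetric and $X=G/P\times K/Q$. Theorem \ref{mod} applies to the diagonal subgroup $K\subset G\times K$.

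For a torus $S\subset K$, the pair $(Z_G(S),Z_K(S))$ is symmetric. Modulo the centre of $Z_G(S)$, it is a product of irreducible symmetric pairs $(M_i,L_i)$. Each component of $X^S$ is a product of double flag varieties $Y_i$ of these pairs.

\begin{definition}
We call $(M_i,L_i)$ a {\bf subpair} and $Y_i$ a {\bf summand} of $X$. An {\bf obstruction} is a pair $(e;f)$ of nilpotent elements $e\in\fm$, $f\in\fl$, for some subpair $(M,L)$, such that
\[
\dim Me+\dim Lf>2\dim L.
\]
We say that $X$ {\bf dominates} $(e;f)$ if $e\in\overline{\cO_P}$ and $f\in\overline{\cO_Q}$.
\end{definition}

A subpair of a subpair is a subpair. By Lemma \ref{fix}, whatever a summand dominates is dominated by $X$. The next statement extends the criterion of \cite[Proposition 2.12]{Ho} to all symmetric pairs.

\begin{prop}\label{crit}
The following are equivalent.\\
$(1)$ $X$ is of finite type.\\
$(2)$ Every summand $Y_i$ satisfies $\dim Y_i\le\dim L_i$.\\
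$(3)$ $X$ dominates no obstruction.
\end{prop}
\begin{proof}
Let $Y=\prod Y_i$ be a component of $X^S$, and put $L=Z_K(S)$. Under (1), each torus $S'\subset L$ satisfies $\dim Y^{S'}\le\dim X^{SS'}\le\dim Z_L(S')/S'$. So $L$ has finitely many orbits on $Y$, which gives (2). Under (2), $\dim Y\le\sum\dim L_i\le\dim L/S$, which gives (1). Lemma \ref{fix}, applied to $G/P$ and to $K/Q$, shows that (2) and (3) are equivalent.
\end{proof}

\section{Classical Double Flag Varieties}

The type of an ordinary flag is a composition $\ba=(a_1,\dots,a_k)$. The type of an isotropic flag is written $\ba=(a_1,\dots,a_k;a_0)$. This means that the flag, completed by its orthogonals, has successive quotients of dimensions $a_1,\dots,a_k,a_0,a_k,\dots,a_1$. Here $a_0\ge0$, the other parts are positive, and their order will not matter. Put $k(\ba)=k$ and
\[
\sigma_j(\ba)=\sum\min(x,j),\qquad\ell(\ba)=\sigma_1(\ba),
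\]
where $x$ runs over the dimensions of all successive quotients.

\begin{definition}
For a partition $\mu=[\mu_1,\dots,\mu_s]$, write $\ba\succeq\mu$ if $\sigma_j(\ba)\ge\mu_1+\dots+\mu_j$ for all $j\le s$.
\end{definition}

For example, $\ba\succeq[t^j]$ means $\sigma_j(\ba)\ge tj$. We use the standard description of Richardson orbits and of the closure order (\cite{He}, \cite[Chapters 6 and 7]{CM}). Let $P$ have type $\ba$, and let $e\in\fg$ have Jordan type $\mu$ together with blocks of size one. Then $e\in\overline{\cO_P}$ if and only if $\ba\succeq\mu$. There is one proviso: if $e$ and $\cO_P$ have the same very even Jordan type in $\mathfrak{so}_{2n}$, they must also belong to the same one of its two classes.

The type of $X$ is $\bd=(\ba;\bb)$ or $(\ba;\bb,\bc)$. Here $\ba$ belongs to $P$, and $\bb,\bc$ belong to the factors of $Q$. We say that $\bd$ dominates an entry of the following table if $\succeq$ holds in each place, possibly after exchanging $\bb$ and $\bc$. The stars are used only in the proof.

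\begin{center}\small
\begin{tabular}{lll}
\multicolumn{3}{c}{Table 1}\\\hline
AI&$(GL_n,SO_n)$&$([3];[3])$, $([4];[2^2])$\\
AII&$(GL_n,Sp_n)$&$([3^2];[3^2])^*$, $([4^2];[2^4])^*$\\
AIII&$(GL_{p+q},GL_p\times GL_q)$&$([4];[2],[2])$, $([5];[1^2],[3])$, $([7];[1^3],[2^2])$,\\
&&$([3^2];[3],[3])$, $([4^2];[1^3],[5])$, $([3^3];[2^2],[5])$\\
BDI&$(SO_{p+q},SO_p\times SO_q)$&$([4^2];[2^2],[2^2])^*$, $([5];[1^2],[3])$, $([7];[1^3],[2^2])$,\\
&&$([3^2];[3],[3])$, $([4^2];[1^3],[5])$, $([3^3];[2^2],[5])$\\
CI&$(Sp_{2n},GL_n)$&$([4];[2])$, $([3^2];[3])$\\
CII&$(Sp_{2p+2q},Sp_{2p}\times Sp_{2q})$&$([4^2];[2^2],[2^2])^*$, $([5^2];[1^4],[3^2])^*$, $([7^2];[1^6],[2^4])^*$,\\
&&$([3^4];[3^2],[3^2])^*$, $([4^4];[1^6],[5^2])^*$, $([3^6];[2^4],[5^2])^*$,\\
&&$([6];[2],[4])$, $([8];[1^2],[6])$,\\
&&$([4,2^2];[4],[4])$, $([3^2,2^3];[6],[6])$\\
DIII&$(SO_{2n},GL_n)$, $n\ne4$&$([4^2];[2^2])^*$, $([3^4];[3^2])^*$\\\hline
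\end{tabular}
\end{center}
By triality, the omitted pair $(SO_8,GL_4)$ is locally isomorphic to $(SO_8,SO_2\times SO_6)$.

\begin{thm}\label{cl}
For the pairs in Table 1, $X$ is of finite type if and only if $\bd$ dominates no entry of its row, with one exception. In type BDI with $p=q=4$, $\ba=(2,2;0)$ and $\bb=\bc=(2;0)$, let $A,B,C$ be the maximal isotropic subspaces in the three flags. Then $X$ is of finite type if and only if $\dim(A\cap(B\oplus C))$ is odd.
\end{thm}

For instance, take type CI with $P\ne G$ and $Q\ne K$. Then $X$ is of finite type exactly when $P$ and $Q$ are both maximal, or $P$ is the stabilizer of a line or of a Lagrangian subspace.

\begin{proof}
We use two known lists. By \cite[Theorem 2.13]{Ho}, a type of AIII with infinitely many orbits contains, part by part, the transpose of an entry in row AIII. By \cite[Theorem 2.2 and its proof]{MWZ1}, the same holds for triple flag varieties of $GL_n$ with the unordered entries
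\begin{equation}\label{mwz}
([3],[3],[3]),\qquad([2^2],[4],[4]),\qquad([2^3],[3^2],[6]).
\end{equation}
All these entries have Tits form zero, so they are obstructions. This settles row AIII.

For the other rows, let $S\subset K$ be a torus. Decompose the natural module into weight spaces, $V=V_0\oplus\bigoplus_{\pm\chi}(V_\chi\oplus V_{-\chi})$. An $S$-fixed isotropic flag amounts to an isotropic flag in $V_0$ and an ordinary flag in one space $V_\chi$ of each pair. Thus
\[
Z_K(S)=K_0\times\prod L_\chi,\qquad Y=Y_0\times\prod Y_\chi
\]
for each component $Y$ of $X^S$. Here $Y_0$ belongs to the same row as $X$, and its type $\bd_0$ is bounded by $\bd$ part by part. The factor $Y_\chi$ is a triple flag variety of $GL(V_\chi)$ in rows AI and AII, and is of type AIII in the other rows.

An entry $(\mu_1,\mu_2,\mu_3)$ for $Y_\chi$ gives an obstruction for $(G,K)$, which we call its double. Its Jordan types are
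\[
\begin{array}{ll}
(\mu_1\cup\mu_2;\ \mu_3\cup\mu_3)&\text{for AI, AII},\\
(\mu_1\cup\mu_1;\ \mu_2\cup\mu_3)&\text{for CI, DIII},\\
(\mu_1\cup\mu_1;\ \mu_2\cup\mu_2,\ \mu_3\cup\mu_3)&\text{for BDI, CII}.
\end{array}
\]

\emph{Step 1: the entries are obstructions.} The starred entries are doubles. We realize an unstarred entry in the pair $(M,L)$ acting on the smallest possible $V_0$. In the order of the table, the triples $(\dim Me,\dim Lf,\dim L)$ are
\[
\begin{array}{ll}
\text{AI}&(6,2,3),\ (12,2,6),\\
\text{BDI}&(8,2,4),\ (18,2,9),\ (10,4,6),\ (20,8,13),\ (24,10,16),\\
\text{CI}&(8,2,4),\ (14,6,9),\\
\text{CII}&(18,10,13),\ (32,18,24),\ (26,16,20),\ (50,36,42).
\end{array}
\]
Each time $\dim Me+\dim Lf-2\dim L=2$. In AI and BDI, parity may force additional blocks of size one. For AI the triples become $(10,4,6)$ and $(18,4,10)$. For BDI, enlarging a factor $SO_s$ of $L$ to $SO_{s+1}$ changes the difference by $\rk e+\rk f'-2s$, where $f'$ is the component of $f$ in that factor. This is zero for both factors in all five entries.

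So $X$ is of infinite type when $\bd$ dominates an entry, unless the very even proviso interferes. For an unstarred entry, either class is an obstruction. Since $n\neq4$ in DIII, only the starred entry of BDI needs attention.

Conjugating it by $O_p\times O_q$, we may assume $f\in\overline{\cO_Q}$. Then $e\in\overline{\cO_P}$ unless $p=q=4$ and $\ba=(2,2;0)$. In that case, if $\bb$ or $\bc$ differs from $(2;0)$, it defines a Borel subgroup, and a reflection in that factor corrects the class of $e$. What remains is the exception in the theorem. There an infinite $Y_\chi$ must consist of full flags with $\dim V_\chi=4$. Then $A$ and $B\oplus C$ both meet $V_\chi$ in a plane, so they lie in the same family of maximal isotropic subspaces. Up to $O_4\times O_4$ there are just two varieties $X$, distinguished by the parity in the theorem. Hence an infinite $Y_\chi$ occurs exactly in the even case.

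\emph{Step 2: reduction to one inequality.} Suppose that $\bd$ dominates no entry. Comparing partitions shows that every double dominates a starred entry of AII, DIII or CII, and that these dominate entries of AI, CI or BDI respectively. So each $Y_\chi$ is of finite type. As scalars act trivially,
\begin{equation}\label{hyp}
\dim Y_\chi\le\dim L_\chi-1.
\end{equation}
The number of pairs $\pm\chi$ is at least $\dim S$. By Theorem \ref{mod} it is enough to show $\dim Y_0\le\dim K_0$. The type $\bd_0$ again dominates no entry. So it suffices to prove
\[
\Delta:=2(\dim K-\dim X)\ge0\quad\text{whenever $\bd$ dominates no entry.}
\]
This also covers the odd exceptional case: there \eqref{hyp} holds, $\Delta=0$, and no smaller $\bd_0$ dominates an entry.

\emph{Step 3: the inequality.} As $\Delta$ is even, it is enough to show $\Delta>-2$. We may assume $P\ne G$ and $Q\ne K$, since $K$ has finitely many orbits on each factor of $X$. Let $\lambda(\ba)$ be the dimension of the Levi subgroup. It equals $\sum_{i\ge1}a_i^2$, plus $a_0(a_0-1)/2$ for an orthogonal flag or $a_0(a_0+1)/2$ for a symplectic one. Then
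\[
\Delta=\lambda(\ba)+\lambda(\bb)+\lambda(\bc)-\dim G/K,
\]
with $\bc$ omitted when absent. Where nothing else is said, we bound $\lambda$ below by the rank of the group.

Replacing an orthogonal type $(\dots,1;0)$ by $(\dots;2)$ preserves $\lambda$ and increases no $\sigma_j$. We make this replacement wherever possible. We also note that a composition of $n\ne5$ with $\sigma_2\le5$ has at most two parts or is $(x,y,1)$ or $(x,1^3)$. It therefore satisfies
\begin{equation}\label{five}
\lambda\ge n(n-2)/2.
\end{equation}

\medskip\noindent{\bf AI.} Here $\dim G/K=n(n+1)/2$. If $\ell(\ba)\le2$, then $\lambda(\ba)\ge n^2/2$ and $\Delta\ge-1/2$. Otherwise the table forces $\bb=(n/2;0)$ and $\ell(\ba)=3$. Then $\Delta\ge n^2/12-n/2\ge-3/4$.

\medskip\noindent{\bf AII.} Here $n$ is even and $\dim G/K=n(n-1)/2$. If $\sigma_2(\ba)\le5$, then \eqref{five} gives $\Delta\ge0$. Otherwise $\bb=(1;n-2)$, which gives $\Delta\ge2$, or $\bb=(n/2;0)$ and $\sigma_2(\ba)\le7$. In the last case $\Delta=\lambda(\ba)-n^2/4+n/2$, and $\ba$ has at most four parts or is $(x,y,1^3)$ or $(x,1^5)$. The respective lower bounds are $n/2$, $(n^2-10n+30)/4$ and $(n-6)(3n-20)/4$. All are nonnegative.

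\medskip\noindent{\bf CI.} The first entry forces $\ba=(x;2m)$, and $\Delta=m^2-2xm-x+\lambda(\bb)$. If $x=1$ or $m=0$, then $\Delta\ge m(m+1-2x)\ge0$. Otherwise $\ell(\bb)=2$, and
\[
\Delta\ge\tfrac12(x-m-1)^2+m(m-1)-\tfrac12.
\]

\medskip\noindent{\bf DIII.} Here $\dim G/K=n(n-1)$, and the rank bound suffices for $n\le3$. Let $n\ge4$. If $\bb=(n-1,1)$, then $\Delta\ge2$. Otherwise $\bb\succeq[2^2]$, so $\ba$ is $(1,1;2n-4)$ or $(x;2m)$. The first gives $\Delta\ge(n-3)(n-4)$. For the second,
\[
\Delta=m^2-2xm+x+\lambda(\bb)\ge m^2+m-2x(m-1),
\]
which is nonnegative if $m\le1$ or $x\le3$. Otherwise $\ba\succeq[3^4]$, so \eqref{five} applies to $\bb$ and $\Delta\ge\frac12(x-m)^2+m(m-1)$.

\medskip\noindent{\bf BDI.} Here $\dim G/K=pq$; put $n=p+q$. By the Cauchy--Schwarz inequality, an orthogonal type in dimension $N$ satisfies
\begin{equation}\label{cs}
\lambda\ge\frac{N^2}{4j}-\frac14\ \text{ if }\ell\le2j,\qquad
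\lambda\ge\frac{N^2-N}6-\frac1{12}\ \text{ if }\ell=3.
\end{equation}
The rank bound suffices if $\min(p,q)\le1$. If $\ell(\ba)=2$, then $\lambda(\ba)=n^2/4\ge pq$. So let $p,q\ge2$, $\ell(\ba)\ge3$, $\ell(\bb)\le\ell(\bc)$ and $\ell(\bc)\ge2$. After our replacement, $\ell=2$ implies $\succeq[2^2]$, and $\ell=4$ implies $\succeq[4^2]$.

(1) Let $\ell(\bb)\ge3$. Then $\sigma_2(\ba)\le5$ and $n\ge6$, so $\ba$ is $(x;1)$ or $(1;n-2)$. These give $\Delta\ge(n^2-1)/4-pq\ge0$ and $\Delta\ge(n-2)(n-6)/4\ge0$.

(2) Let $\bb=(r;0)$ with $r\ge2$. If $\ell(\ba)\ge5$, then $\ell(\bc)=2$ and $\sigma_2(\ba)\le7$. So $\ba=(1,1;n-4)$ with $n\ge8$, and $\Delta\ge3(n-4)(n-8)/8$. If $\ell(\ba)=4$, then $q$ is even and $\bc\succeq[2^2]$, which the starred entry excludes. So let $\ba=(x;z)$. If $\ell(\bc)\le4$, then \eqref{cs} gives
\[
\Delta\ge\tfrac1{60}(5p-4q-1)^2+\tfrac1{40}(q-6)^2-\tfrac54.
\]
Otherwise $x\le2$ or $z\le2$, and
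\[
\Delta\ge(x-2r)(x-2r+1)+\lfloor(z-2r)^2/2\rfloor-r(r-1).
\]
The first two terms are nonnegative, and one of them is at least $r(r-1)$.

(3) Let $\ell(\bb)=1$. The table leaves the following cases, in which \eqref{cs} and the rank bound give these lower bounds for $\Delta$:
\[
\begin{array}{ll}
\ell(\ba)=3:&\frac16(2p-q-1)^2-\frac34,\\[2pt]
p=2,\ \ell(\ba)=4:&\frac18(q-4)^2-\frac34,\\[2pt]
p=2,\ \bc=(s;0):&(s-1)(s-2),\\[2pt]
\ell(\ba)=4,\ \ell(\bc)\le4:&\frac1{16}(2q-3p)^2+\frac1{16}(p-4)^2-\frac32,\\[2pt]
\ell(\ba)\le6,\ \ell(\bc)=2:&\frac1{48}(4q-5p)^2+\frac1{16}(p-4)^2-\frac54.
\end{array}
\]

\medskip\noindent{\bf CII.} Here $\dim G/K=4pq$; put $n=p+q$ and $a_0=2m$. Suppose that $\Delta\le-2$. A symplectic type of rank $N$ satisfies $\lambda\ge3N-2k$.

If $p=1$, then $\lambda(\bb)=3-2k(\bb)$. Hence $\Delta\ge6-2k(\ba)-2k(\bb)$ and $\Delta\ge4-2k(\bb)-2k(\bc)$. So $\bd$ dominates $([6];[2],[4])$ or $([8];[1^2],[6])$. We may therefore assume $p,q\ge2$.

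Take $V=V_\chi\oplus V_{-\chi}$ and split each part of $\bd$ as evenly as possible. If $o$ is the number of odd parts, then
\[
4(\dim L_\chi-\dim Y_\chi)=\Delta+o-(a_0+b_0+c_0)/2.
\]
By \eqref{hyp},
\begin{equation}\label{many}
k(\ba)+k(\bb)+k(\bc)\ge6+(a_0+b_0+c_0)/2.
\end{equation}
Next, $\lambda(\bc)\ge q$ gives
\begin{equation}\label{uv}
\Delta\ge\sum_{i\ge1}u(a_i)+v(m)+\lambda(\bb)+4p^2-p,
\end{equation}
where $u(x)=x^2+x-4px\ge2p-4p^2$ and $v(m)=2m^2+2m-4pm\ge2p-2p^2$.

(1) Let $k(\bb)=0$ and $\sigma_2(\bc)\le4$. Then $\bc$ is $(1;2q-2)$, $(1,1;0)$ or $(q;0)$, and $\Delta\ge\lambda(\bc)+q+2p^2+2p-4pq$. In the first two cases this bound equals $2(p-q)(p-q+1)+2$ and $2(p-1)(p-2)$. In the third it is nonnegative if $p=2$ or $q\le3$. Otherwise \eqref{many} gives $k(\ba)\ge8$, and $\bd$ dominates $([7^2];[1^6],[2^4])$.

(2) Let $k(\bb)=0$ and $\sigma_2(\bc)\ge6$. Then $n\ge5$ and $\sigma_2(\ba)\le8$, so $\ba$ is one of
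\[
(x;2m),\quad(x,1;2m),\quad(x,1,1;0),\quad(1,1,1;2m),\quad(x,y;0).
\]
For the first four, \eqref{uv} gives the bounds $4p$, $2$, $2(p-1)(p-2)$ and $2(p-1)(2p-3)$. For the last, with $y\le x$, it gives $u(y)+2p^2+2p$. This is nonnegative if $p=2$ or $y\le3$. Otherwise \eqref{many} gives $k(\bc)\ge7$, and $\bd$ dominates $([4^4];[1^6],[5^2])$.

(3) By symmetry, it remains to take $k(\bb),k(\bc)\ge1$. Then $\sigma_2(\ba)\le6$, so $\ba$ is $(1,1;2n-4)$, $(x,1;0)$ or $(x;2m)$. We have $\Delta\ge\lambda(\ba)+n-n^2$. For the first type this equals $(n-2)(n-4)\ge0$. For the third it equals $m^2+2m-x(2m-1)$, which is at least $-1$ if $m=0$ or $x\le3$. Three cases are left, and in each we may exchange $\bb$ and $\bc$.
\begin{itemize}
\item $\ba=(x,1;0)$. The entry $([4,2^2];[4],[4])$ lets us assume $k(\bb)=1$. Then $\lambda(\bb)\ge3p-2$, and \eqref{uv} gives $\Delta\ge0$.
\item $\ba=(x;2)$. The last entry lets us assume $k(\bb)\le2$. Then $\lambda(\bb)\ge3p-4$, and \eqref{uv} gives $\Delta\ge0$.
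\item $\ba=(x;2m)$ with $x\ge4$ and $m\ge2$. As $\ba\succeq[3^4]$, we may assume $\sigma_2(\bb)\le4$. By \eqref{uv}, $\Delta\ge\lambda(\bb)-2p^2+3p$. This is nonnegative unless $\bb=(p;0)$ with $p\ge4$. Then \eqref{many} gives $k(\bc)\ge6$, so $\ba\not\succeq[3^6]$. Hence $m=2$ or $x\le5$, and \eqref{uv} gives $\Delta\ge(p-3)(p-4)$ or $\Delta\ge(p-3)(3p-10)$.
\end{itemize}
Every case contradicts our assumptions, so $\Delta\ge0$.
\end{proof}

We call the obstructions of row AIII and of Step 1 \emph{standard}. The proof shows that, for the pairs in Table 1, every $X$ of infinite type dominates a standard obstruction.

\section{Exceptional Double Flag Varieties}

We name nilpotent orbits of exceptional algebras by their Bala--Carter labels, and write $\ge$ for the closure order. Orbits of classical algebras are named by partitions, with parts equal to $1$ omitted. We use the following facts from the tables of closures and induced orbits \cite{Sp,GE}. Dimensions are in parentheses.

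\begin{itemize}
\item Call a nonzero Richardson orbit of $E_n$ \emph{small} if it is not $\ge A_3$. The small orbits are
\[
\begin{array}{ll}
E_6:&2A_1\,(32),\ A_2\,(42),\ 2A_2\,(48),\ A_2+2A_1\,(50),\\
E_7:&(3A_1)''\,(54),\ A_2\,(66),\ 2A_2\,(84),\ A_2+3A_1\,(84),\\
E_8:&A_2\,(114),\ 2A_2\,(156).
\end{array}
\]
The last two orbits of $E_7$ are $\ge A_2+2A_1$.
\item An orbit not $\ge D_4$ has dimension at most $64$, $108$, $202$ in $E_6,E_7,E_8$. An orbit not $\ge2A_2$ has dimension at most $52$, $84$ in $E_6,E_7$.
\item The nonzero Richardson orbits of $F_4$ are $A_2,\tilde A_2\,(30)$, $F_4(a_3)\,(40)$, $B_3,C_3\,(42)$, and orbits above both $B_3$ and $C_3$. The orbit $F_4(a_3)$ lies above $A_2,\tilde A_2,B_2$ and below $B_3,C_3$. Those of $G_2$ are $G_2(a_1)\,(10)$ and $G_2\,(12)$.
\end{itemize}

In Table 2, the symbol $\circ$ is a nonzero nilpotent element of the factor $A_1$ of $\fk$, and $\bullet$ is an arbitrary nonzero nilpotent element of $\fk$. For EVI and EVIII, choose coordinates on $D_n$ so that $\frac12(1,-1,\dots,1,-1)$ is a weight of $\fg/\fk$. A sign $+$ marks the very even class that meets the subalgebra with roots $\epsilon_i-\epsilon_j$.

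\begin{center}\small
\begin{tabular}{lll}
\multicolumn{3}{c}{Table 2}\\\hline
EI&$(E_6,C_4)$&$(A_2;[2^4])$, $(A_3;[2^2])$, $(D_4;\bullet)$\\
EII&$(E_6,A_5A_1)$&$(A_2;[2^3]+\circ)$, $(2A_2;[3^2])$, $(A_2+2A_1;[4,2])$,\\
&&$(A_3;[2^2])$, $(A_3;[2]+\circ)$, $(D_4;\bullet)$\\
EIII&$(E_6,D_5T_1)$&$(A_3;[2^4])$\\
EIV&$(E_6,F_4)$&$(2A_2;\tilde A_2)$\\
EV&$(E_7,A_7)$&$(A_2;[2^4])$, $(A_3;[2^2])$, $(D_4;\bullet)$\\
EVI&$(E_7,D_6A_1)$&$(A_2;[2^6]^++\circ)$, $(2A_2;[3^4])$, $(A_2+2A_1;[4^2,2^2]^+)$,\\
&&$(A_3;[2^4])$, $(A_3;[2^2]+\circ)$, $(D_4;\bullet)$\\
EVII&$(E_7,E_6T_1)$&$(2A_2;2A_2)$, $(A_3;2A_1)$\\
EVIII&$(E_8,D_8)$&$(A_2;[2^8]^+)$, $(A_3;[2^4])$, $(D_4;\bullet)$\\
EIX&$(E_8,E_7A_1)$&$(A_2;(3A_1)''+\circ)$, $(2A_2;2A_2)$, $(A_2+2A_1;(A_3+A_1)'')$,\\
&&$(A_3;2A_1)$, $(A_3;A_1+\circ)$, $(D_4;\bullet)$\\
FI&$(F_4,C_3A_1)$&$(A_2;[2^3]+\circ)$, $(\tilde A_2;[3^2])$, $(B_2;[2^2])$, $(B_2;[2]+\circ)$, $(B_3;\bullet)$\\
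FII&$(F_4,B_4)$&$(C_3;[5,2^2])$, $(B_3;[9])$\\
G&$(G_2,A_1A_1)$&$(G_2(a_1);\text{regular})$, $(G_2;\bullet)$\\\hline
\end{tabular}
\end{center}

\begin{thm}\label{ex}
For the pairs in Table 2, $X$ is of finite type if and only if it dominates no entry of its row.
\end{thm}
\begin{proof}
The entry $(B_3;[9])$ and the entries of row G are obstructions in $(G,K)$ itself, since $42+32>72$ and $10+4=12+2>12$. In Steps 1 and 2 we list the standard obstructions of all classical subpairs. We shall see that they include the other entries, and that each of them lies above an entry.

\emph{Step 1: inner involutions of $E_n$.} Call a root compact if it is a root of $K$. The other roots are the weights of $\fg/\fk$. For EII, EIII, EV, EVI, EVII, EVIII, EIX this module is
\[
\Lambda^3\otimes2,\quad16\oplus16^*,\quad\Lambda^4,\quad32\otimes2,\quad27\oplus27^*,\quad128,\quad56\otimes2.
\]
A classical subpair with nontrivial involution has type AIII, DIII, or BDI with $p,q$ even. The starred obstructions lie in subpairs of type AIII. The second entry of BDI is the first of AIII, through $D_3=A_3$. The last entry of AIII needs a Levi subgroup of type $A_8$, so it does not occur. Four further entries are treated at the end of this step. The rest are as follows, where $\Psi$ is the root system of $L$:
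\[
\begin{array}{clll}
&M&\Psi&(e;f)\\\hline
\text{(a)}&A_3&2A_1&(A_3;2A_1)\\
\text{(b)}&A_5&2A_2&(2A_2;2A_2)\\
\text{(c)}&D_4&4A_1&(D_4;A_1),\ (A_2;4A_1)\\
\text{(d)}&D_5&A_3+2A_1&(A_2+2A_1;A_3+A_1).
\end{array}
\]
Such a subpair is generated by a compact subsystem $\Psi$ and a noncompact root $\gamma$ that is orthogonal to no component of $\Psi$. In (c) and (d), $\gamma$ must lie in the span of $\Psi$. Conversely, such data generate a root system of the stated type. It is a Levi subsystem, because it lies in no larger simply laced system of the same rank. The weights of $\fg/\fk$ now give the following.

(a) Any two orthogonal compact roots occur, except a pair $\epsilon_i\pm\epsilon_j$ in a factor $D_n$. This gives the entries with $e=A_3$.

(b) There is no compact $2A_2$ in EIII. In the other rows there is one class, and it occurs. For EV and EVIII we get $f=[3^2]$ and $[3^4]$, so the obstruction lies above the entry with $e=A_2$. Elsewhere it is the entry with $e=2A_2$.

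(c) The root $\gamma$ is a half-sum of four orthogonal compact roots. This is impossible in EIII and EVII, where $\gamma$ is nontrivial on the centre of $K$. In EV and EVIII the four roots give $[2^4]$ and $[2^8]^+$. In EII, EVI and EIX one root belongs to the factor $A_1$, and the others give $[2^3]$, $[2^6]^+$ and $(3A_1)''$. This yields the entries with $e=A_2$. Since $\Psi$ meets every simple factor of $\fk$, it also yields $(D_4;\bullet)$.

(d) Here $\Psi$ contains a subsystem as in (c). In EV and EVIII we get $f=[4,2]$ and $[4^2,2^2]$, above the entry with $e=A_2$. In EII, EVI and EIX, one component of $\Psi$ is the factor $A_1$ of $\fk$. If $f$ does not involve it, we get the entry with $e=A_2+2A_1$. If it does, the obstruction lies above the entry with $e=A_2$, because $[4]\ge[2^3]$ in $A_5$ and $[4^2]\ge[2^6]^\pm$ in $D_6\subset E_7$.

The second and fifth entries of AIII and the fifth of BDI have $e\ge A_3$ and $f\ge A_2$. They lie above an obstruction (a). The third entry of AIII has $e=A_6\ge D_4$ and $f=2A_1$, so $G$ is not $E_6$. It lies above $(D_4;\bullet)$, or above $(A_3;2A_1)$ in EVII.

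\emph{Step 2: the other five pairs.} In row G the proper subpairs have rank one and carry no obstruction. In the other four rows, the nonzero weights of $T$ on $\fg$ form a system $F_4$. Its short roots are $\pm\epsilon_i\pm\epsilon_j$, and its long roots are $\pm2\epsilon_i$ and $\pm\epsilon_1\pm\epsilon_2\pm\epsilon_3\pm\epsilon_4$. Every proper subpair is a subpair of one whose weights are those orthogonal to a single root. We list the latter, omitting those with trivial involution, and read off their standard obstructions from Table 1.

EI. The roots of $K$ are the short roots and the $\pm2\epsilon_i$. The subpair $(SL_6,Sp_6)$ gives $(2A_2;[3^2])$. The subpair $(SL_6,SO_6)$ gives $(A_2;[2^4])$ and $(A_3;[2^2])$. The subpair $(SO_8,SO_3\times SO_5)$ gives these two again, together with $(D_4;[2])$ and $(A_3;[4])$.

EIV. All roots belong to $K$. The subpair $(SL_6,Sp_6)$ gives $(2A_2;\tilde A_2)$, and $(SO_8,SO_7)$ gives nothing.

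FI. The roots of $K$ are the $\pm2\epsilon_i$ and the short roots not involving $\epsilon_4$. The subpair $(Sp_6,GL_3)$ gives $(B_2;[2^2])$ and $(\tilde A_2;[3^2])$, and $(Sp_6,Sp_2\times Sp_4)$ gives $(C_3;[4]+\circ)$. The subpair $(SO_7,SO_2\times SO_5)$ gives $(B_2;[2^2])$. Finally, $(SO_7,SO_3\times SO_4)$ gives $(B_2;[2^2])$, $(B_2;[2]+\circ)$, $(B_3;[2])$, $(B_3;\circ)$ and $(A_2;[2^3]+\circ)$.

FII. The roots of $K$ are the long roots, $\pm\epsilon_1\pm\epsilon_2$ and $\pm\epsilon_3\pm\epsilon_4$. The subpair $(Sp_6,Sp_2\times Sp_4)$ gives $(C_3;[5,2^2])$, and $(SO_7,SO_6)$ gives nothing.

Thus $X$ is of infinite type whenever it dominates an entry.

\emph{Step 3: dimensions.} Suppose that $X$ dominates no entry. We claim that $\dim X\le\dim K$. We may assume $P\ne G$ and $Q\ne K$. The next table divides the possibilities for $\cO_P$ into cases, each excluding the earlier ones. In each case it bounds $\dim\cO_P+\dim\cO_Q$, using the largest orbits that Table 2 allows. We use the facts above, and that the minimal orbits of $C_4$ and $E_6$ and the orbit $[4^2]$ of $B_4$ are not Richardson.
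\begin{center}\small
\begin{tabular}{lrlll}
&$2\dim K$&first case&second case&otherwise\\\hline
EI&72&$2A_1$: $32+32$&small: $50+20$&excluded\\
EII&76&$2A_1,A_2$: $42+32$&small: $50+26$&$64+10$\\
EIII&92&small: $50+40$&&$72+16$\\
EIV&104&$\not\ge2A_2$: $52+48$&&$72+30$\\
EV&126&$(3A_1)''$: $54+56$&small: $84+36$&$108+14$\\
EVI&138&$(3A_1)'',A_2$: $66+62$&small: $84+50$&$108+20$\\
EVII&158&small: $84+72$&&excluded\\
EVIII&240&small: $156+72$&&$202+28$\\
EIX&272&$A_2$: $114+128$&$2A_2$: $156+86$&$202+34$\\
FI&48&$A_2,\tilde A_2$: $30+18$&&$42+6$\\
FII&72&$\le F_4(a_3)$: $40+32$&$B_3$: $42+30$&$48+24$\\
G&12&$G_2(a_1)$: $10+2$&&excluded\\\hline
\end{tabular}
\end{center}
No sum exceeds $2\dim K$, which proves the claim.

Now let $X$ be of infinite type. By Proposition \ref{crit}, it has a summand $Y$, for a subpair $(M,L)$, with $\dim Y>\dim L$. If $Y=X$, then $X$ dominates an entry by Step 3. If $M$ is classical, then $Y$ dominates a standard obstruction by Section 3. If $M$ is a proper subpair of type $E_6$ or $E_7$, the same follows from Steps 3 and 1 applied to $Y$. In both cases $X$ dominates that obstruction, and hence an entry.
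\end{proof}

\section{Exceptional Triple Flag Varieties}

Let $K$ be simple of exceptional type. Let $P_1,P_2,P_3$ be proper parabolic subgroups, with Richardson orbits $\cO_1,\cO_2,\cO_3$.

\begin{thm}\label{tr}
The variety $K/P_1\times K/P_2\times K/P_3$ is of finite type if and only if, after renumbering, one of the following holds.\\
$(1)$ $K$ has type $E_6$, $\cO_1=2A_1$, and $\cO_2$ is small.\\
$(2)$ $K$ has type $E_7$, $\cO_1=(3A_1)''$, and $\cO_2$ is small; if $\cO_2=2A_2$, then also $\cO_3\not\ge(A_5)''$.\\
$(3)$ $K$ has type $F_4$, $\cO_1=A_2$, $\cO_2=\tilde A_2$, and $\dim K/P_3\le20$.
\end{thm}
\begin{proof}
By Proposition \ref{crit}, finiteness means that
\begin{equation}\label{three}
\dim Me_1+\dim Me_2+\dim Me_3\le2\dim M
\end{equation}
for every simple factor $M$ of a Levi subgroup and all $e_i\in\fm\cap\overline{\cO_i}$. For $G_2$ this fails with $M=K$, since $30>28$.

Let $K$ have type $E_n$. By the first entry of \eqref{mwz}, finiteness requires one orbit, say $\cO_1$, that is not $\ge A_2$. This excludes $E_8$ and determines $\cO_1$. The second entry is $(2A_1,A_3,A_3)$, so another orbit, say $\cO_2$, must be small. The third entry can then be dominated only as $((3A_1)'',2A_2,(A_5)'')$ in $E_7$. So the stated conditions are necessary, and they imply \eqref{three} for $M$ of type $A$.

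Assume these conditions. For $M=D_4,D_5,D_6,E_6,E_7$, the left side of \eqref{three} is at most
\[
12+18+24,\quad20+30+40,\quad30+44+60,\quad32+50+72,\quad54+84+126.
\]
In type $D$ we have used that the Jordan blocks of $e_2$ have size at most $3$. The right sides are $56,90,132,156,266$. So a failure requires $M=D_6$, $e_2=[3^4]$ and $e_3$ regular. Then $\cO_2=2A_2$ and $\cO_3\ge(A_5)''$, which is excluded.

Let $K$ have type $F_4$. The first entry of \eqref{mwz}, for the long and the short $A_2$, forces $\cO_1=A_2$ and $\cO_2=\tilde A_2$ after renumbering. The largest choices of $e_1,e_2$ are $[3^2],[3,2^2]$ in $B_3$, and $[2^3],[3^2]$ in $C_3$. In both cases their dimensions add up to $26$. So \eqref{three} holds for these two groups exactly when $\cO_3$ lies above neither $B_3$ nor $C_3$, that is, when $\dim\cO_3\le40$. For $M$ of type $A_1,A_2,B_2,F_4$, the left side is then at most $6$, $6+4+6$, $6+6+8$, $30+30+40$. So \eqref{three} holds.
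\end{proof}

The cases of Theorem \ref{tr} in which $P_3$ is arbitrary were known from Stembridge's classification \cite{St}. Part (3) agrees with \cite{BDEK} except for the Levi types $(B_3,C_3,B_2)$, which are listed there as infinite. The parabolic subgroup of Levi type $B_2$ has Richardson orbit $F_4(a_3)$, as do two maximal parabolic subgroups that \cite{BDEK} lists as finite in the third place. So the result of \cite{AG} quoted in the introduction also shows that this case is of finite type.

\end{document}
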